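\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sd}{\mathcal{S}_{\C}^{\delta}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\pf}[1]{\langle #1\rangle}

\title{A short route from canonical extension to the topos of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
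Coumans proved that Makkai's topos of types of a coherent category is the topos
of sheaves on the canonical extension of its subobject hyperdoctrine, and that
it is the localic part of the geometric morphism given by evaluation at a
suitable category of models. We give a short proof of this result. It rests on
the fact that a subobject of a sheaf of germs, just like a subfunctor of an
evaluation functor, is an upward closed set of types. The proof also shows that
one of the three hypotheses on the category of models is redundant, and that the
other two are necessary. From the same computation we recover the universal
property of the canonical extension of a coherent category and the behaviour of
the topos of types on conservative functors and on Heyting functors.
\end{abstract}

\section{Introduction}

Canonical extensions go back to the work of J\'onsson and Tarski on Boolean
algebras with operators \cite{JoTa}, and were carried over to distributive
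lattices by Gehrke and J\'onsson \cite{GeJo}. On the first order side, Makkai
\cite{Mak} attached to every small coherent category $\C$ a topos $T(\C)$, the
\emph{topos of types}, whose site is built from prime filters of subobjects.

Coumans \cite{Cou} connected the two constructions. Taking the canonical
extension of each subobject lattice of $\C$ gives a presheaf $\Sd$. She proved
that $T(\C)$ is the topos of internal sheaves on $\Sd$, both over the presheaf
topos and over the classifying topos of $\C$ \cite[Theorems 26 and 29]{Cou}. She
then proved that $T(\C)$ is the middle term of the hyperconnected--localic
factorisation of the geometric morphism given by a sufficiently rich category of
models \cite[Theorem 40]{Cou}. These statements together form our main theorem,
Theorem~\ref{thm:main}.

The proof in \cite{Cou}, which is the only one we know, starts from the locale.
It verifies that $\Sd$ is a hyperdoctrine, passes to an external site for it,
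and reaches Makkai's site by two applications of a Comparison Lemma with five
hypotheses. It then checks the sheaf condition for $\Sd$ and compares two further
topologies. For models, it shows that evaluation is a p-model and uses a result
of Gehrke and Harding to make the comparison map commute with existential
quantification.

In Section~\ref{sec:tt} we start from the toposes instead. The locale of a
geometric morphism into a topos of sheaves on $\C$ is a presheaf of subobject
lattices, so it is enough to compute these lattices as posets. For $T(\C)$ and
for the topos of functors on models this takes a few lines each
(Propositions~\ref{prop:germs} and~\ref{prop:models}), and both times the answer
is $\Sd$. None of the steps listed above is then needed. In particular, that
$\Sd$ is a sheaf and an internal frame comes out as a consequence. Apart from the
textbook facts recalled in Section~\ref{sec:pre}, the only tool is one
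application of the prime filter theorem. In Section~\ref{sec:prop}, which is not
needed for the main theorem, we derive the two remaining principal results of
\cite{Cou}, Theorems 17 and 30.

Several ingredients are due to others. The site of types and the canonical model
of $\C$ in $T(\C)$ are Makkai's. He also used categories of models of the kind
considered below, and we claim no priority for the subobject computations taken
separately, which may well be implicit in \cite{Mak}. Presheaves of germs and the
map sending an element to its type are used by Garner \cite{Gar} and Kanalas
\cite{Kan} to study related toposes. Lemma~\ref{lem:lift} is a standard piece of
the duality for hyperdoctrines, for which see van Gool and Marqu\`es \cite{GoMa}.
Treating such toposes as localic extensions goes back to Pitts' work on the topos
of filters \cite{Pit}, and using the direct image of the subobject classifier for
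the theorem on models is Coumans' idea. Our contribution is the shorter proof,
together with the exact hypotheses on the category of models.

\section{Canonical extension and prime filters}
\label{sec:pre}

This section fixes notation and lists what we take from the literature. Lattices
are bounded and prime filters are proper. We write $\Up(P)$ for the lattice of
up-sets of a poset $P$. The canonical extension of a distributive lattice $L$ is
the lattice $L^\delta$ of up-sets of its prime filters, ordered by inclusion,
with $a\in L$ embedded as $\pf{a}=\{p\mid a\in p\}$. Every up-set is a union of
principal ones, and $\up p=\bigcap_{a\in p}\pf{a}$. Hence $L$ generates
$L^\delta$ as a complete lattice. The \emph{prime filter theorem} says that a
filter disjoint from an ideal extends to a prime filter disjoint from that ideal.

Throughout, $\C$ is a small coherent category. A \emph{type} on $A\in\C$ is a
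prime filter of $\Sub(A)$, and $\Tp(A)$ is the poset of these. A morphism
$f\colon A\to B$ acts on types by $fp=\{V\mid f^*V\in p\}$. The canonical
extension of the subobject hyperdoctrine is the presheaf of posets
\[
\Sd(A)=\Sub(A)^\delta=\Up(\Tp(A)),\qquad
\Sd(f)=f^{-1}\colon\Up(\Tp(B))\to\Up(\Tp(A)).
\]

\begin{lemma}\label{lem:lift}
Let $f\colon A\to B$ and $q\in\Tp(B)$, and let $\Phi\subseteq\Sub(A)$ be
non-empty and closed under binary meets. If $\exists_fU\in q$ for all
$U\in\Phi$, then there is $p\in\Tp(A)$ with $\Phi\subseteq p$ and $fp=q$.
\end{lemma}

\begin{proof}
For $U\in\Phi$ and $V\in q$ we have
$\exists_f(U\wedge f^*V)=\exists_fU\wedge V\in q$. So the filter generated by the
subobjects $U\wedge f^*V$ misses the ideal $\{W\mid\exists_fW\notin q\}$. Extend
it to a prime filter $p$ missing this ideal. Then $\Phi\subseteq p$ and
$q\subseteq fp$. If $f^*V\in p$, then $\exists_ff^*V\in q$, whence $V\in q$.
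\end{proof}

Let $\widehat\C$ be the presheaf topos of $\C$. Let $\widetilde\C$ be the topos
of sheaves for the coherent topology, which is generated by the finite families
$f_i\colon A_i\to A$ with $\bigvee_i\exists_{f_i}A_i=A$. We use three general
facts about Grothendieck toposes.

\begin{itemize}
\item[(F1)] A functor $M\colon\C\to\E$ preserving finite limits induces a
geometric morphism $\phi\colon\E\to\widehat\C$ whose inverse image restricts to
$M$ on representables. If $M$ sends coherent covers to epimorphic families, it
likewise induces $\phi\colon\E\to\widetilde\C$. In both cases $\phi_*\Omega$ is
the presheaf of posets $A\mapsto\Sub(MA)$, with restriction given by pullback
\cite[VII.9]{MM}.

\item[(F2)] For any $\phi\colon\E\to\mathcal F$, the internal poset
$\phi_*\Omega$ is a frame, and $\phi$ factors as a hyperconnected morphism
$\E\to\Sh_{\mathcal F}(\phi_*\Omega)$ followed by the localic projection to
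$\mathcal F$. The first factor is an equivalence if $\phi$ is localic, that is,
if every object of $\E$ is a subquotient of some $\phi^*Y$. A hyperconnected
morphism $\pi$ induces isomorphisms $\Sub(X)\to\Sub(\pi^*X)$. See
\cite[A4.6, C1.6]{Joh} and \cite[Chapter VI]{JoTi}.

\item[(F3)] For a presheaf $X$ on a site, the subobjects of the associated sheaf
correspond, naturally in $X$, to the closed subpresheaves of $X$. A subpresheaf
is \emph{closed} if it contains every element whose restrictions along some
covering sieve lie in it \cite[Chapter V]{MM}.
\end{itemize}

\section{The topos of types and its locale}
\label{sec:tt}

We first recall Makkai's site and state the main theorem. The two subsections
prove its two parts.

Let $q\in\Tp(B)$. A \emph{germ} from $(B,q)$ to $A$ is a class $[f]$ of morphisms
$f\colon V\to A$ with $V\in q$, two of them being identified if they agree on
some member of $q$. The \emph{type} of the germ is
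\[
t[f]=\{U\in\Sub(A)\mid f^*U\in q\}\in\Tp(A),
\]
where $f^*U\le V$ is regarded as a subobject of $B$.

\begin{definition}
The category $\tau\C$ has as objects the pairs $(A,p)$ with $p\in\Tp(A)$. An
arrow $(B,q)\to(A,p)$ is a germ $x$ with $p\subseteq t(x)$, and arrows are
composed as partial maps. The arrow $x$ is a \emph{cover} if $t(x)=p$. A sieve is
covering if it contains a cover, and the \emph{topos of types} $T(\C)$ is the
topos of sheaves on this site.
\end{definition}

This is the topology which \cite{Cou} obtains from the category of all filters.
There a finite family of arrows $x_i$ into $(A,p)$ covers when
$\bigcap_it(x_i)=p$, and since $p$ is prime this forces $t(x_i)=p$ for some $i$.

If $x=[f]$ is a germ from $(B,q)$ and $h$ is an arrow into $(B,q)$, then
$t(xh)=\{U\mid f^*U\in t(h)\}$. Therefore
\begin{equation}\label{eq:type}
t(xh)\supseteq t(x),\quad\text{with equality if $h$ is a cover.}
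\end{equation}

For completeness we check that the covering sieves form a topology. Identities
are covers, and covers compose by \eqref{eq:type}, so only stability is at issue.
Take a cover $[f]\colon(A,p)\to(B,q)$ and an arrow $[g]\colon(C,q')\to(B,q)$.
Restricting an object of $\tau\C$ to a member of its filter gives an isomorphic
object, so we may assume that $f$ and $g$ are total. Form their pullback, with
projections $g'\colon P\to A$ and $f'\colon P\to C$. For $U\in p$ we have
$\exists_fU\in fp=q\subseteq gq'$, so
$\exists_{f'}g'^*U=g^*\exists_fU\in q'$. Lemma~\ref{lem:lift} gives $s\in\Tp(P)$
with $g's\supseteq p$ and $f's=q'$. Thus $[f']\colon(P,s)\to(C,q')$ is a cover,
and $[g][f']=[f][g']$.

Now let $\K$ be a small full subcategory of the category of \emph{models} of
$\C$, that is, of coherent functors $\C\to\Set$. Define
$\ev\colon\C\to\Set^\K$ by $\ev(A)(M)=MA$. This functor is coherent, because
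limits, images and unions in $\Set^\K$ are pointwise. So it induces
$\phi_\ev\colon\Set^\K\to\widetilde\C$. The type of an element $a\in MA$ is
$t(a)=\{U\mid a\in MU\}\in\Tp(A)$. We consider the following conditions, for all
$A\in\C$, labelled as in \cite{Cou}.
\begin{itemize}
\item[(M2)] Every $p\in\Tp(A)$ equals $t(a)$ for some $M\in\K$ and $a\in MA$.
\item[(M3)] If $M,N\in\K$, $a\in MA$, $b\in NA$ and $t(a)\subseteq t(b)$, then
$h_A(a)=b$ for some $h\colon M\to N$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\C$ be a small coherent category.
\begin{itemize}
\item[(i)] The presheaf $\Sd$ is an internal locale in both $\widehat\C$ and
$\widetilde\C$, and
\[
\Sh_{\widehat\C}(\Sd)\;\simeq\;T(\C)\;\simeq\;\Sh_{\widetilde\C}(\Sd).
\]
\item[(ii)] Let $\phi_t\colon T(\C)\to\widetilde\C$ be the resulting localic
morphism. The hyperconnected--localic factorisation of $\phi_\ev$ has the form
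\[
\Set^\K\longrightarrow T(\C)\xrightarrow{\ \phi_t\ }\widetilde\C
\]
if and only if $\K$ satisfies (M2) and (M3).
\end{itemize}
\end{theorem}

\subsection{Germs}

Let $GA$ be the presheaf on $\tau\C$ of germs to $A$, and let $\Gamma A$ be its
associated sheaf. Postcomposition makes $G$ and $\Gamma$ functors on $\C$. The
set $GA(B,q)$ is the filtered colimit of the sets $\C(V,A)$ for $V\in q$. Hence
$G$, and with it $\Gamma\colon\C\to T(\C)$, preserves finite limits.

\begin{proposition}\label{prop:germs}
The map $u\mapsto t^{-1}(u)$ is an order isomorphism from $\Up(\Tp(A))$ onto the
poset of closed subpresheaves of $GA$. It gives an isomorphism
$\Sd(A)\cong\Sub(\Gamma A)$, natural in $A$, which sends $\pf{U}$ to $\Gamma U$.
\end{proposition}

\begin{proof}
By \eqref{eq:type}, each $t^{-1}(u)$ is a closed subpresheaf. Let $i_p$ be the
germ of $\id_A$ at $(A,p)$. It has type $p$, so $t$ is onto and $t^{-1}$ is an
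order embedding.

Let $H\subseteq GA$ be closed and put $u=\{p\mid i_p\in H\}$. If
$p\subseteq p'$, then $i_{p'}$ is the restriction of $i_p$ along
$[\id_A]\colon(A,p')\to(A,p)$, so $u$ is an up-set. Any germ $x\in GA(B,q)$ is
itself a cover $(B,q)\to(A,t(x))$, and the restriction of $i_{t(x)}$ along this
cover is $x$. So $x\in H$ if and only if $i_{t(x)}\in H$. That is,
$H=t^{-1}(u)$.

Now apply (F3). Naturality follows from $t(fx)=f\,t(x)$. The last claim holds
because a germ $x$ factors through $U$ exactly when $U\in t(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $f_i\colon A_i\to A$ be a finite family with
$\bigvee_i\exists_{f_i}A_i=A$. Every $q\in\Tp(A)$ contains some
$\exists_{f_i}A_i$, so it has the form $f_ip$ by Lemma~\ref{lem:lift}. Hence the
only up-set $u$ with $f_i^{-1}u=\Tp(A_i)$ for all $i$ is $\Tp(A)$. By
Proposition~\ref{prop:germs}, the family $\Gamma f_i$ is epimorphic. So, by (F1),
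$\Gamma$ induces geometric morphisms from $T(\C)$ to $\widehat\C$ and to
$\widetilde\C$, and for both the direct image of $\Omega$ is $\Sd$.

By the definition of arrows in $\tau\C$, the presheaf represented by $(A,p)$ is
the subpresheaf $t^{-1}(\up p)$ of $GA$. So every sheaf is a quotient of a
coproduct of subobjects of objects $\Gamma A$. Both morphisms are therefore
localic, and (F2) concludes the proof.
\end{proof}

\subsection{Models}

A morphism of models can only enlarge the type of an element. So each
$u\in\Up(\Tp(A))$ determines a subfunctor $t^{-1}(u)$ of $\ev(A)$. As
$t(Mf(a))=f\,t(a)$, this defines a complete lattice homomorphism
\[
t^{-1}\colon\Sd(A)\to\Sub(\ev(A)),
\]
which is natural in $A$ and sends $\pf{U}$ to $\ev(U)$.

\begin{proposition}\label{prop:models}
These maps are all injective if and only if (M2) holds, and all surjective if and
only if (M3) holds.
\end{proposition}

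\begin{proof}
Condition (M2) says that $t$ is onto, which makes $t^{-1}$ injective. If $p$ is
not a value of $t$, then $\up p$ and $\up p\setminus\{p\}$ have the same
preimage.

Condition (M3) says that the subfunctor generated by an element $a$ is
$t^{-1}(\up t(a))$. If it holds, then $t^{-1}$ is surjective, since every
subfunctor is the union of those generated by its elements. Conversely, if the
subfunctor generated by $a$ is some $t^{-1}(u)$, then it contains every $b$ with
$t(a)\subseteq t(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Assume (M2) and (M3). By Proposition~\ref{prop:models} and (F1), the internal
posets $(\phi_\ev)_*\Omega$ and $\Sd$ are isomorphic. By (F2) and part (i), the
localic part of $\phi_\ev$ is $\phi_t$.

Conversely, let $\phi_\ev\cong\phi_t\pi$ with $\pi$ hyperconnected. Then
$\pi^*\Gamma\cong\ev$, and $\pi^*$ induces an isomorphism
$\Sd(A)\cong\Sub(\Gamma A)\to\Sub(\ev(A))$. It agrees with $t^{-1}$ on the
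generators $\pf{U}$, hence everywhere. Now Proposition~\ref{prop:models} gives
(M2) and (M3).
\end{proof}

In \cite{Cou} it is also assumed, as condition (M1), that each $M\in\K$ is a
p-model in the sense of \eqref{eq:pmodel} below. We have not used this, and it
follows from (M2) and (M3). Indeed, let $f\colon A\to B$ and $p\in\Tp(A)$, and
let $b\in MB$ lie in $M(\exists_fU)$ for all $U\in p$, so that
$fp\subseteq t(b)$. Choose $N\in\K$ and $a\in NA$ of type $p$, and then
$h\colon N\to M$ sending $Nf(a)$ to $b$. The element $h_A(a)$ lies in
$\bigcap_{U\in p}MU$ and is sent to $b$ by $Mf$.

\section{Further consequences}
\label{sec:prop}

Proposition~\ref{prop:germs} places the canonical extension of $\C$ inside
$T(\C)$. We use this to obtain its universal property, and then to study the
geometric morphisms induced by coherent functors.

\subsection{The universal property of canonical extension}

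Let $\Coh^+$ consist of the coherent categories whose subobject lattices are
completely distributive and algebraic (equivalently, of the form $\Up(P)$) and
whose pullback maps preserve all joins. Its morphisms are the coherent functors
preserving all meets and joins of subobjects. A coherent functor
$M\colon\C\to\D$ with $\D\in\Coh^+$ is a \emph{p-model} if
\begin{equation}\label{eq:pmodel}
\exists_{Mf}\bigwedge_{U\in p}MU=\bigwedge_{U\in p}\exists_{Mf}MU
\qquad\text{for all $f\colon A\to B$ and $p\in\Tp(A)$.}
\end{equation}
We write $\Coh_p(\C,\D)$ for the category of p-models and natural
transformations.

The \emph{canonical extension} $\C^\delta$ of \cite{Cou} has as objects the pairs
$(A,u)$ with $u\in\Sd(A)$. Its arrows $(A,u)\to(B,v)$ are the functional
relations $R\in\Sd(A\times B)$ from $u$ to $v$. By Proposition~\ref{prop:germs},
these are the graphs of the arrows $u\to v$ of $T(\C)$. We may thus identify
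$\C^\delta$ with the full subcategory of $T(\C)$ on the subobjects of the objects
$\Gamma A$, and the embedding $\C\to\C^\delta$ with $\Gamma$. This subcategory is
closed under finite limits and subobjects, and $\Sub(A,u)\cong\Up(u)$. Hence it
belongs to $\Coh^+$.

The left adjoint $\exists_{\Gamma f}$ of $f^{-1}$ sends $u$ to $\up f[u]$. So
Lemma~\ref{lem:lift} gives, for every $\Phi$ as in that lemma,
\begin{equation}\label{eq:esakia}
\exists_{\Gamma f}\bigcap_{U\in\Phi}\pf{U}=\bigcap_{U\in\Phi}\pf{\exists_fU}.
\end{equation}
In particular $\Gamma$ is a p-model. The next proof follows the outline of the
one in \cite{Cou}, and also supplies the argument for natural transformations.

\begin{theorem}\label{thm:univ}
For $\D\in\Coh^+$, composition with $\Gamma$ is an equivalence
$\Coh^+(\C^\delta,\D)\to\Coh_p(\C,\D)$.
\end{theorem}

\begin{proof}
Morphisms of $\Coh^+$ preserve the operations in \eqref{eq:pmodel}, so their
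composites with $\Gamma$ are p-models.

Let $M$ be a p-model, and write $\Sub(MA)=\Up(P)$. Inverse image along the
monotone map $P\to\Tp(A)$, $z\mapsto\{U\mid z\in MU\}$, is a complete
homomorphism $m_A\colon\Sd(A)\to\Sub(MA)$ with $m_A\pf{U}=MU$. For
$f\colon A\to B$ we have $m_Af^{-1}=(Mf)^*m_B$, as both sides are complete
homomorphisms which agree on generators. We also have
$m_B\exists_{\Gamma f}=\exists_{Mf}m_A$, as both sides preserve joins and they
agree on each $\up p$ by \eqref{eq:esakia} and \eqref{eq:pmodel}. So $m$
preserves functional relations and their composites. We obtain a functor
$\C^\delta\to\D$ extending $M$, which sends $(A,u)$ to $m_A(u)$ and $R$ to the
arrow with graph $m_{A\times B}(R)$. It preserves the terminal object, products
$\pi_1^*u\wedge\pi_2^*v$, equalisers $\exists_{\pi_1}(R\wedge R')$, images
$\exists_{\pi_2}R$, and all meets and joins of subobjects. Thus it lies in
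$\Coh^+$.

Next let $H,H'\in\Coh^+(\C^\delta,\D)$ and $\theta\colon H\Gamma\to H'\Gamma$.
The set of $u\in\Sd(A)$ with $Hu\le\theta_A^*(H'u)$ contains every $\pf{U}$, by
naturality, and is closed under all meets and joins. So it is all of $\Sd(A)$,
and $\theta_A$ restricts to an arrow $Hu\to H'u$. This is the only possible
component at $(A,u)$ of an extension of $\theta$. These components are natural,
because $\theta_{A\times B}=\theta_A\times\theta_B$ maps each graph $HR$ into
$H'R$.
\end{proof}

\subsection{Conservative functors and Heyting functors}

Let $F\colon\C\to\D$ be a coherent functor between small coherent categories.
Define $r\colon\Tp(FA)\to\Tp(A)$ by $r(s)=\{U\mid FU\in s\}$. By
\eqref{eq:esakia} for $\D$, the composite of $F$ with $\D\to\D^\delta$ is a
p-model. It therefore extends to $F^\delta\colon\C^\delta\to\D^\delta$, with
$F^\delta(A,u)=(FA,r^{-1}u)$. The subcategory $\C^\delta$ generates $T(\C)$, so
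with its epimorphic families as covers it is a site for $T(\C)$
\cite[Appendix]{MM}. The functor $F^\delta$ preserves finite limits and these
covers. Hence it extends to the inverse image of a geometric morphism, which is
the morphism $T(F)\colon T(\D)\to T(\C)$ of \cite{Cou}.

Call $F$ \emph{conservative} if $FU\le FU'$ implies $U\le U'$ for subobjects
$U,U'$ of any object. Part (ii) of the next theorem was first proved by Makkai
and Reyes \cite{MaRe}.

\begin{theorem}
(i) If $F$ is conservative, then $T(F)$ is a surjection. (ii) If $F$ is a
morphism of Heyting categories, then $T(F)$ is open.
\end{theorem}

\begin{proof}
A geometric morphism $g$ is a surjection if and only if the canonical map
$\Omega\to g_*\Omega$ is monic, and it is open if and only if this map has an
internal left adjoint \cite[VII.4, IX.6]{MM}. The object $(A,p)$ of $\tau\C$
represents the subobject $\up p$ of $\Gamma A$. So for $g=T(F)$ the component of
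the canonical map at $(A,p)$ is
\[
r^{-1}\colon\Up(\up p)\to\Up(r^{-1}\up p).
\]

(i) For $s\in\Tp(A)$, conservativity says that the filter generated by the $FU$
with $U\in s$ misses the ideal generated by the $FU'$ with $U'\notin s$. By the
prime filter theorem $r$ is onto, so $r^{-1}$ is injective.

(ii) The component above has the left adjoint $w\mapsto\up r[w]$. We must show
that these adjoints are natural with respect to arrows $[f]\colon(A,p)\to(B,q)$,
and as before we may take $f$ to be total. For $w\in\Up(r^{-1}\up q)$ the
required equation is
\[
\up r\big[(Ff)^{-1}w\cap r^{-1}\up p\big]=f^{-1}(\up r[w])\cap\up p .
\]
The left side is contained in the right because $r\circ Ff=f\circ r$ on types.
Let $s$ belong to the right side, and pick $q'\in w$ with $r(q')\subseteq fs$. It
suffices to find $s'\in\Tp(FA)$ with $r(s')=s$ and $(Ff)s'\supseteq q'$. If there
is none, the prime filter theorem gives $U\in s$, $U'\notin s$ and $W\in q'$ with
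$FU\wedge(Ff)^*W\le FU'$. As $F$ preserves $\forall$ and $\to$, we get
$W\le F\forall_f(U\to U')$. Hence $\forall_f(U\to U')\in r(q')\subseteq fs$, so
that $(U\to U')\in s$. This forces $U'\in s$, a contradiction.
\end{proof}

\end{document}
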